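\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
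\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\title[Nakajima varieties and modular representations]{Nakajima varieties and modular representations of quantum loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Kazhdan--Lusztig type character formula for the simple modules of a simply-laced quantum loop algebra, valid over every field and at every value of the quantum parameter. The composition multiplicities of the standard modules are the dimensions of the stalks of canonical complexes of sheaves on Nakajima varieties. When the parameter is not a root of unity, these are the parity sheaves of the orbit closures of repetitive algebras of Dynkin quivers.
\end{abstract}

\maketitle
\tableofcontents

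\section{Introduction}

Let $\g$ be a simple Lie algebra of type $\mathbb A$, $\mathbb D$ or $\mathbb E$. Its quantum loop algebra has an integral form \cite{CP}, which can be specialized at any nonzero element $q$ of any field $k$. The specialized algebra has standard modules $M(m)$ and simple modules $L(m)$, labelled by dominant monomials $m$. The characters of the $M(m)$ are known and are insensitive to the characteristic of $k$. To find the characters of the $L(m)$ one needs the multiplicities $[M(m'):L(m)]$.

For $k=\bC$, these multiplicities were expressed through intersection cohomology by Ginzburg and Vasserot \cite{GV} in type $\mathbb A$, and by Nakajima \cite{N1,N2} in all simply-laced types. When $q$ is not a root of unity, Leclerc and Plamondon \cite{LP} showed that the singularities involved are those of the orbit closures of the repetitive algebra of a Dynkin quiver; see \cite{KS} for further developments.

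In positive characteristic the problem is much harder. For $q=1$ it concerns hyper loop algebras \cite{JM}, and it includes the determination of the simple characters of the algebraic group attached to $\g$. In this paper we give a geometric answer for all pairs $(k,q)$. Each stratum $S$ of a Nakajima variety carries a dominant monomial $m_S$ and a canonical complex $\cE_S$ of sheaves of $k$-vector spaces, the geometric extension of $S$ in the sense of McNamara \cite{Mc} and Hone and Williamson \cite{HW}. We prove that, for a point $x$ of a stratum $S'$,
\begin{equation}\label{eq:main}
[M(m_{S'}):L(m)]=\sum_{S:\ m_S=m}\dim H^*(\cE_S)_x .
\end{equation}
In characteristic zero $\cE_S$ is an intersection cohomology complex, and \eqref{eq:main} is Nakajima's formula. If $q$ is not a root of unity, we can take for $S$ an orbit of the repetitive algebra, and then $\cE_S$ is its parity sheaf \cite{JMW}.

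Two steps of the proof over $\bC$ are no longer available. The first is the Chern character. The quantum loop algebra acts on $K$-theory, while sheaves compute cohomology, and for a general resolution the intersection forms of these two theories have different ranks modulo $p$ (Example~\ref{ex:cone}). We show that on Nakajima varieties both forms are computed by one and the same integer matrix. The second step is the decomposition theorem. It is not known in general whether the summands of a direct image with modular coefficients are geometric extensions \cite[\S1.3]{HW}. We prove that they are for Nakajima's morphisms, without any hypothesis on the cohomology of the strata. Both results rest on the fact that the homology of the fibers is generated by Hecke correspondences.

Several ideas used here are borrowed. The generation argument adapts Nakajima's proof that standard modules are cyclic \cite[\S12.3]{N1}. Counting summands by ranks of intersection forms is the method of Juteau, Mautner and Williamson \cite[\S3]{JMW}. The passage from $K$-theory to cohomology is in the spirit of the changes of variables in \cite{BK,GTL}, and our integer matrices are close to the residue pairings of shuffle algebras \cite{Ne}. The closest modular results known to us concern quiver Hecke algebras \cite{Ma,W} and nilpotent cones \cite{JMW0}. We do not treat the non simply-laced types, and we do not obtain a recursion of Kazhdan--Lusztig type: our formulas reduce the computation of a character to ranks of explicit integer matrices.

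The paper is organized in three parts. In \S\ref{sect2} we collect the facts we need on Nakajima varieties and prove the generation property (Lemma~\ref{lem:generation}). In \S\ref{sect3} we compare $K$-theory with cohomology (Theorem~\ref{thm:compare}), decompose the direct images (Theorem~\ref{thm:decomp}), and specialize to repetitive algebras. In \S\ref{sect4} we prove \eqref{eq:main} (Theorem~\ref{thm:main}) and draw some consequences.

\section{Nakajima varieties and Hecke correspondences}\label{sect2}

\subsection{Graded and cyclic varieties}\label{sect2.1}
Fix a field $k$ and $q\in k^\times$. All varieties are complex; the field $k$ provides the gradings and the coefficients. Let $I$ be the vertex set of the Dynkin diagram. We write $i\sim j$ for adjacent vertices, and choose signs $\epsilon_{ij}=-\epsilon_{ji}$ for $i\sim j$.

Let $V$ and $W$ be finite-dimensional complex vector spaces graded by $I\times k^\times$. We use the same letters for their graded dimensions. Consider collections of linear maps
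\[
B_{ji}:V_{i,a}\to V_{j,aq^{-1}}\ \ (j\sim i),\qquad
\alpha:W_{i,a}\to V_{i,aq^{-1}},\qquad
\beta:V_{i,a}\to W_{i,aq^{-1}}.
\]
Putting $C_{i,a}=W_{i,a}\oplus\bigoplus_{j\sim i}V_{j,a}$, we assemble them into maps
\begin{equation}\label{eq:complex}
V_{i,aq}\xrightarrow{\ \sigma=(\beta,\,B_{ji})\ }C_{i,a}
\xrightarrow{\ \tau=(\alpha,\,\epsilon_{ij}B_{ij})\ }V_{i,aq^{-1}},
\end{equation}
and impose the relations $\mu:=\tau\sigma=0$. A solution is \emph{stable} if $\ker\beta$ contains no nonzero $B$-stable graded subspace. The maps $\sigma$ are then injective.

The group $G_V=\prod GL(V_{i,a})$ acts freely on the stable solutions, with quotient $\fM^\bullet(V,W)$. On this quotient, \eqref{eq:complex} is a complex of vector bundles, the $W_{i,a}$ being trivial. Let $\fM_0^\bullet(W)$ be the union over all $V$ of the affine quotients, and let
\[
\pi_V:\fM^\bullet(V,W)\to\fM_0^\bullet(W)
\]
be the natural map. We write $\fL_x(V)=\pi_V^{-1}(x)$ and $\fL^\bullet(V,W)=\pi_V^{-1}(0)$. To the pair $(V,W)$ we attach the Laurent monomial
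\[
m(V,W)=\prod_{i,a}Y_{i,a}^{\,\dim C_{i,a}-\dim V_{i,aq}-\dim V_{i,aq^{-1}}}.
\]
A monomial is \emph{dominant} if its exponents are non-negative, that is, if it equals $m_W:=m(0,W)$ for some $W$.

Forgetting the index $a$, we get the ordinary quiver varieties $\fM(\bw)=\bigsqcup_\bv\fM(\bv,\bw)$ and $\fL(\bw)$, with their action of $\bG=G_\bw\times\bC^*$. Let $\Gamma\subset k^\times$ be generated by $q$ and by the degrees $a$ occurring in $W$. The diagonalizable group $T=\Hom(\Gamma,\bC^*)$ embeds in $\bG$ through the grading of $W$ and the character $q$, and
\[
\fM(\bw)^T=\bigsqcup_V\fM^\bullet(V,W),\qquad \fL(\bw)^T=\bigsqcup_V\fL^\bullet(V,W).
\]
The torsion subgroup of $\Gamma$ is cyclic, so $\Gamma$ embeds in $\bC^*$. Our varieties are therefore the graded or cyclic quiver varieties of \cite{N1,N2}.

\subsection{Strata and fibers}
The variety $\fM^\bullet(V,W)$ is smooth and equidimensional, and it is empty for all but finitely many $V$. The map $\pi_V$ is projective. It sends the open set where all the $\tau$ are surjective isomorphically onto a locally closed subset $\fM_0^{\bullet\,\mathrm{reg}}(V,W)$, and these subsets form a partition of $\fM_0^\bullet(W)$ \cite[\S\S2--4]{N1}.

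By a \emph{stratum} we mean a connected component $S$ of a non-empty $\fM_0^{\bullet\,\mathrm{reg}}(V,W)$. We then write $V_S=V$ and $m_S=m(V,W)$. The monomial $m_S$ is dominant, say $m_S=m_{W_S}$. Note that $m(V-V_S,W_S)=m(V,W)$ for every $V$.

For a variety $X$, let $K(X)$ be the Grothendieck group of coherent sheaves and $\CH(X)$ the Chow group. We write $K(X)_k$ and $\CH(X)_k$ for their tensor products with $k$.

\begin{theorem}[Nakajima]\label{thm:nak}
\begin{enumerate}
\item[(i)] Let $x$ be a point of a stratum $S$. Analytically locally near $x$, the map $\pi_V$ is isomorphic to
\[
\mathrm{id}\times\pi_{V-V_S}:S\times\fM^\bullet(V-V_S,W_S)\to S\times\fM_0^\bullet(W_S)
\]
near $(x,0)$, with $S$ corresponding to $S\times\{0\}$. In particular $\fL_x(V)\cong\fL^\bullet(V-V_S,W_S)$. This is understood to be empty if $V-V_S$ has a negative entry.
\item[(ii)] The inclusion of $\fL=\fL^\bullet(V,W)$ in $\fM=\fM^\bullet(V,W)$ is a homotopy equivalence. The group $H_*(\fL,\bZ)$ is free and concentrated in even degrees, and the cycle map $\CH(\fL)\to H_*(\fL,\bZ)$ is bijective.
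\item[(iii)] The pairing $K(\fM)_k\times K(\fL)_k\to k$, $(\xi,\eta)\mapsto\chi(\xi\otimes^L\eta)$, is perfect.
\end{enumerate}
\end{theorem}

For (i), take fixed points in \cite[Theorem 3.3.2]{N1}. For (ii) and (iii), see \cite[\S4.1, \S7]{N1}. Since $\CH(\fL)$ is free, it is the graded group of $K(\fL)$ for the filtration by dimension of support. Hence
\begin{equation}\label{eq:samedim}
\dim K(\fL)_k=\dim H_*(\fL,k),
\end{equation}
and this number does not depend on the coefficient field.

\subsection{Hecke correspondences}
Let $i\in I$, and let $\bn=(n_a)_{a\in k^\times}$ be a nonzero, finitely supported family of non-negative integers. Let $\fP$ be the scheme of pairs consisting of a point of $\fM^\bullet(V,W)$ and a graded subspace $V'\subset V$ containing the images of $B$ and $\alpha$, such that $V'_j=V_j$ for $j\ne i$ and $\cQ_a:=V_{i,a}/V'_{i,a}$ has dimension $n_a$. We write $V'=V-\bn$. There are projections
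\[
\fM^\bullet(V',W)\xleftarrow{\ p'\ }\fP\xrightarrow{\ p\ }\fM^\bullet(V,W),
\qquad \pi_{V'}p'=\pi_Vp .
\]
The spaces $C_{i,a}$ are the same for $V$ and $V'$.

\begin{lemma}\label{lem:hecke}
The scheme $\fP$ is smooth.
\begin{enumerate}
\item[(i)] Over $\fM^\bullet(V,W)$, consider the product of the Grassmann bundles of rank $n_a$ quotients $\cQ_a$ of $V_{i,a}$. In it, $\fP$ is the zero scheme of a regular section of $\bigoplus_a\Hom(C_{i,aq}/V_{i,aq^2},\cQ_a)$.
\item[(ii)] Over $\fM^\bullet(V',W)$, consider the product of the Grassmann bundles of rank $n_a$ subbundles $\cQ_a$ of $C_{i,aq^{-1}}/V'_{i,a}$. In it, $\fP$ is the zero scheme of a regular section of $\bigoplus_a\Hom(\cQ_a,V'_{i,aq^{-2}})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the section is induced by $\tau$. In (i), it vanishes exactly when $V'$ contains the image of $\tau$. In (ii), we recover $V_{i,a}$ as the preimage of $\cQ_a$ in $C_{i,aq^{-1}}$, the map $\sigma$ being the inclusion. The vanishing of the section is then the relation at $i$, and the other relations are those of $V'$. The resulting point is stable: a $B$-stable subspace of $\ker\beta$ meets $V'$ trivially, so it is killed by $B$, hence by $\sigma$. These descriptions are valid in families, so they identify the schemes.

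It remains to see that $\fP$ is smooth of the expected dimension. Fix $V'\subset V$, with stabilizer $P\subset G_V$. Let $\mathbf M$ be the space of triples $(B,\alpha,\beta)$ such that $B$ and $\alpha$ take values in $V'$. Then $\fP$ is the quotient by $P$ of the stable zeros of
\[
\mu:\mathbf M\to\mathbf H:=\bigoplus_{j,a}\Hom(V_{j,aq},V'_{j,aq^{-1}}).
\]
Let $\xi:V'\to V$ be orthogonal, for the trace pairing, to the image of $d\mu$ at a stable point. Varying $B$ gives $B\xi=\xi B$, and varying $\alpha$ gives $\beta\xi=0$. By stability the image of $\xi$ is zero. So $d\mu$ is onto, and $\fP$ is smooth of dimension $\dim\mathbf M-\dim\mathbf H-\dim P$. The same count with $\bn=0$ gives the dimensions of the two quiver varieties, and we find
\begin{align*}
\dim\fP-\dim\fM^\bullet(V,W)&=\textstyle\sum_an_a(\dim V'_{i,a}-\dim C_{i,aq}+\dim V_{i,aq^2}),\\
\dim\fP-\dim\fM^\bullet(V',W)&=\textstyle\sum_an_a(\dim C_{i,aq^{-1}}-\dim V_{i,a}-\dim V'_{i,aq^{-2}}).
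\end{align*}
These are the expected values.
\end{proof}

We will treat two theories in parallel. The symbols $h_*$ and $h^*$ will denote either $K(-)_k$ in both cases, or $\CH(-)_k$ and $H^*(-,k)$ respectively. We only apply $h^*$ to smooth varieties. We define the Chern root of a line bundle $\mathcal L$ to be $[\mathcal L]-1$ in the first theory, and $c_1(\mathcal L)$ in the second. Chern classes are the elementary symmetric functions of the Chern roots. They are nilpotent in both theories.

For a polynomial $f$ in the Chern classes of the $\cQ_a$, put
\[
F_{i,\bn,f}(\xi)=p_*(f\cdot p'^*\xi),\qquad E_{i,\bn,f}(\xi)=p'_*(f\cdot p^*\xi).
\]
These operators act on $\bigoplus_Vh^*(\fM^\bullet(V,W))$. Since $p'$ is a morphism between smooth varieties, it has a refined pull-back, so the same formula defines
\[
F_{i,\bn,f}:h_*(\fL_x(V-\bn))\to h_*(\fL_x(V)).
\]
By Theorem~\ref{thm:nak}, the pairing of $h^*(\fM^\bullet(V,W))$ with $h_*(\fL^\bullet(V,W))$ is perfect. By the projection formula, $E_{i,\bn,f}$ and $F_{i,\bn,f}$ are adjoint for this pairing.

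\begin{lemma}\label{lem:generation}
Let $x$ be a point of a stratum $S$. If $V\neq V_S$, then $h_*(\fL_x(V))$ is the sum of the images of the operators $F_{i,\bn,f}$. Consequently $\bigoplus_Vh_*(\fL_x(V))$ is generated under these operators by the class of the point $\fL_x(V_S)$.
\end{lemma}

\begin{proof}
For a point of $\fM^\bullet(V,W)$, let $\varepsilon_i$ be the graded dimension of the cokernel of $\tau:C_i\to V_i$, and let $|\varepsilon_i|$ be its total dimension. As $V\ne V_S$, the fiber $\fL_x(V)$ is the union of the closed sets $\{|\varepsilon_i|\ge1\}$, for $i\in I$. So every class is a sum of classes supported on these sets.

Fix $i$. We prove, by descending induction on $r\ge1$, that a class $\eta$ supported on $\{|\varepsilon_i|\ge r\}$ lies in the sum of the images. The locus $\{|\varepsilon_i|=r\}$ is the disjoint union of the open and closed subsets $X_\bn=\{\varepsilon_i=\bn\}$, where $|\bn|=r$. Let $X'_\bn$ be the open subset $\{\varepsilon_i=0\}$ of $\fL_x(V-\bn)$.

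On $\fP$ we have $\varepsilon_i\circ p=\bn+\varepsilon_i\circ p'$. Hence $p$ maps $p'^{-1}(X'_\bn)$ isomorphically onto $X_\bn$, the inverse being given by $V'_i=\operatorname{Im}\tau$. It maps the rest of $p'^{-1}(\fL_x(V-\bn))$ into $\{|\varepsilon_i|>r\}$. Moreover, over the locus where $\tau$ is onto at $i$, Lemma~\ref{lem:hecke}(ii) shows that $p'$ is a product of Grassmann bundles of the vector bundles $\ker\tau/\operatorname{Im}\sigma$.

It follows that the restriction of $\eta$ to $X_\bn$ is a sum of classes $f\cdot p'^*\eta'$ with $\eta'\in h_*(X'_\bn)$. Extend each $\eta'$ to $\fL_x(V-\bn)$, and subtract from $\eta$ the corresponding classes $F_{i,\bn,f}(\eta')$. By the localization sequence, the difference is supported on $\{|\varepsilon_i|>r\}$. This completes the induction. The last assertion follows by induction on $\dim V$.
\end{proof}

\section{Intersection forms and direct images}\label{sect3}

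\subsection{$K$-theory and cohomology}
The inclusion of the central fiber induces a map
\[
\iota:h_*(\fL^\bullet(V,W))\longrightarrow h^*(\fM^\bullet(V,W)),
\]
which we call the \emph{intersection form}. For a general resolution, its rank depends on the theory.

\begin{example}\label{ex:cone}
Let $k$ have characteristic $\ell>0$. Consider the zero section of $\cO(-\ell)$ on $\mathbb P^\ell$. In cohomology, its intersection form is the multiplication by $-\ell\,c_1(\cO(1))=0$. In $K$-theory it is the multiplication by $1-[\cO(\ell)]=(1-[\cO(1)])^\ell$, which is not zero.
\end{example}

To see why this does not happen for Nakajima varieties, we write two classical formulas in a form common to both theories. If $\cX$ and $\cY$ are vector bundles with Chern roots $x_s$ and $y_t$, put
\[
R(\cX,\cY)=\prod_{s,t}(y_t-x_s).
\]
In $K$-theory, $1-(1+x)/(1+y)=(y-x)/(1+y)$. So the class of the zero scheme of a regular section of $\Hom(\cX,\cY)$ is
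\begin{equation}\label{eq:euler}
R(\cX,\cY)\ \text{ in cohomology},\qquad
R(\cX,\cY)\,(\det\cY)^{-\rk\cX}\ \text{ in $K$-theory}.
\end{equation}

Next, let $\rho$ be a Grassmann bundle, with tautological subbundle $\cX$ and quotient bundle $\cY$. Let $x_1,\dots,x_d$ be the Chern roots of the ambient bundle. For a polynomial $g$ in the Chern classes of $\cX$ and $\cY$, put
\[
\partial g=\sum_{|J|=\rk\cX}\frac{g(x_J;x_{J^c})}{\prod_{s\in J,\,t\notin J}(x_t-x_s)} .
\]
If $g$ has integer coefficients, this is a symmetric polynomial with integer coefficients. The usual push-forward formulas read
\begin{equation}\label{eq:push}
\rho_*(g)=\partial g\ \text{ in cohomology},\qquad
\rho_*\big(g\,(\det\cY)^{-\rk\cX}\big)=\partial g\ \text{ in $K$-theory}.
\end{equation}
Thus the two theories differ only by determinant line bundles.

Let $\mathbf S_V$ be the polynomial ring over $\bZ$ on symbols for the Chern classes of the bundles $V_{j,a}$. Let $\kappa:\mathbf S_V\to h^*(\fM^\bullet(V,W))$ be the evaluation map. We only consider those $V$ for which $\fM^\bullet(V,W)$ is non-empty. For $V'=V-\bn$ and a monomial $f$, define $\mathbf F_{i,\bn,f}:\mathbf S_{V'}\to\mathbf S_V$ and $\mathbf E_{i,\bn,f}:\mathbf S_V\to\mathbf S_{V'}$ by
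\begin{align*}
\mathbf F_{i,\bn,f}(g)&=\partial\Big(f\,g\prod_aR(C_{i,aq}/V_{i,aq^2},\,\cQ_a)\Big),\\
\mathbf E_{i,\bn,f}(g)&=\partial\Big(f\,g\prod_aR(\cQ_a,\,V'_{i,aq^{-2}})\Big).
\end{align*}
Here $\partial$ is the product over $a$ of the operators attached to the Grassmann bundles of Lemma~\ref{lem:hecke}, part (i) for $\mathbf F$ and part (ii) for $\mathbf E$. It is zero if one of these bundles is empty. The Chern classes of extensions and quotients are expanded by multiplication and Euclidean division of the monic polynomials whose roots are the Chern roots. The roots of $W$ are zero.

A \emph{word} of degree $V$ is a sequence $\bu$ of triples $(i,\bn,f)$, with $f$ a monomial, which leads from $0$ to $V$. Let $\mathbf F_\bu:\mathbf S_0\to\mathbf S_V$ and $\mathbf E_\bu:\mathbf S_V\to\mathbf S_0=\bZ$ be the corresponding composite operators. We define an integer matrix, indexed by the words of degree $V$:
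\[
\Theta(V,W)=\big(\mathbf E_{\bu'}\mathbf F_\bu(1)\big)_{\bu',\bu}.
\]

\begin{theorem}\label{thm:compare}
In $K$-theory as well as in cohomology, the rank of the intersection form is the rank over $k$ of $\Theta(V,W)$.
\end{theorem}

\begin{proof}
In $K$-theory, consider the line bundles on $\fP$
\begin{align*}
D&=\textstyle\bigotimes_a(\det\cQ_a)^{\rk(C_{i,aq}/V_{i,aq^2})-\dim V'_{i,a}},\\
D'&=\textstyle\bigotimes_a(\det V'_{i,aq^{-2}})^{n_a}\otimes\det(C_{i,aq^{-1}}/V_{i,a})^{-n_a}.
\end{align*}
In cohomology, put $D=D'=1$. Let $\widetilde F_{i,\bn,f}$ and $\widetilde E_{i,\bn,f}$ be the operators obtained from $F_{i,\bn,f}$ and $E_{i,\bn,f}$ by replacing $f$ with $fD$ and $fD'$ respectively. Lemma~\ref{lem:hecke}, together with \eqref{eq:euler} and \eqref{eq:push}, gives in both theories
\begin{equation}\label{eq:universal}
\widetilde F_{i,\bn,f}\circ\kappa=\kappa\circ\mathbf F_{i,\bn,f},\qquad
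\widetilde E_{i,\bn,f}\circ\kappa=\kappa\circ\mathbf E_{i,\bn,f}.
\end{equation}

Each of $D$ and $D'$ is the product of a line bundle pulled back by $p'$ and of integer powers of the $\det\cQ_a$. These powers are polynomials in the Chern classes of the $\cQ_a$, since those classes are nilpotent. Therefore, for fixed $i$ and $\bn$, the twist changes neither the sum over $f$ of the images of the $F$'s, nor the intersection over $f$ of the kernels of the $E$'s.

By Lemma~\ref{lem:generation}, applied to $x=0$, the classes $\widetilde F_\bu[0]$ span $h_*(\fL^\bullet(V,W))$. The map $\iota$ commutes with the operators $\widetilde F$, so its image is spanned by the classes $\widetilde F_\bu(1)=\kappa(\mathbf F_\bu(1))$.

Now let $V\neq0$, and let $\xi\in h^*(\fM^\bullet(V,W))$ be killed by all the $\widetilde E_{i,\bn,f}$. By adjunction and Lemma~\ref{lem:generation}, $\xi$ is orthogonal to $h_*(\fL^\bullet(V,W))$, so $\xi=0$. By induction, the linear forms $\widetilde E_{\bu'}$ separate the elements of $h^*(\fM^\bullet(V,W))$. The rank of $\iota$ is thus the rank of the matrix $(\widetilde E_{\bu'}\widetilde F_\bu(1))$. By \eqref{eq:universal}, this matrix is the image of $\Theta(V,W)$ in $k$.
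\end{proof}

We denote this common rank by $r(V,W)$, and put $r(V,W)=0$ if the variety is empty. The matrix $\Theta(V,W)$ has only finitely many nonzero entries. Indeed, \eqref{eq:universal} also holds in rational cohomology, where a monomial $f$ of degree larger than $\dim\fP$ vanishes.

\subsection{A decomposition theorem}
We work in the bounded constructible derived category of sheaves of $k$-vector spaces on $\fM_0^\bullet(W)$, which is a Krull--Schmidt category. Put
\[
\cK_V=R\pi_{V*}\,k .
\]
Let $S$ be a stratum. By Theorem~\ref{thm:nak}(i), $\cK_{V_S}$ coincides near $S$ with the constant sheaf of $S$. So it has a unique indecomposable summand $\cE_S$ which is nonzero on $S$.

The component of $\fM^\bullet(V_S,W)$ lying over $S$ is a resolution of $\overline S$. Hence $\cE_S$ is the \emph{geometric extension} of \cite{Mc} and \cite[\S1.3]{HW}: it depends only on the variety $\overline S$ and on $k$, and it is a summand of the direct image of the constant sheaf under every resolution of $\overline S$. If $k$ has characteristic zero, it is a shift of the intersection cohomology complex of $\overline S$.

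\begin{theorem}\label{thm:decomp}
The complex $\cK_V$ is a direct sum of shifts of the complexes $\cE_S$. The number of summands which are shifts of $\cE_S$ is $r(V-V_S,W_S)$.
\end{theorem}

\begin{proof}
Fix a stratum $S$, with inclusion $i_S$, and a point $x\in S$. By Theorem~\ref{thm:nak}(i), the complexes $i_S^!\cK_V$ and $i_S^*\cK_V$ have locally constant cohomology. For a summand $\cF$ of $\cK_V$, consider the natural map
\[
\gamma_\cF:\ \Phi^!(\cF):=H^*(i_S^!\cF)_x\longrightarrow\Phi^*(\cF):=H^*(\cF)_x .
\]
For $\cF=\cK_V$, the local product structure identifies it with the cohomological intersection form of $(V-V_S,W_S)$. So it has rank $r(V-V_S,W_S)$. For $\cF=\cE_S$, it is an isomorphism of one-dimensional spaces. The other summands of $\cK_{V_S}$ vanish near $x$.

We claim that \emph{if $\cF$ is indecomposable and $\gamma_\cF\ne0$, then $\cF$ is a shift of $\cE_S$.}

Pull-back along $p'$, multiplication by $f$, and the Gysin map of $p$ define a morphism from $\cK_{V-\bn}$ to a shift of $\cK_V$. Up to a shift, $\Phi^!$ is the cohomology of the costalk at $x$, and $\Phi^!(\cK_V)=H_*(\fL_x(V),k)$. On these spaces our morphism acts as $F_{i,\bn,f}$. By Theorem~\ref{thm:nak}(i) and (ii), we have $H_*(\fL_x(V),k)=\CH(\fL_x(V))_k$. Lemma~\ref{lem:generation} therefore gives:
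\begin{enumerate}
\item[(a)] $\Phi^!(\cK_V)$ is spanned by the images of the maps $\Phi^!(\varphi)$, where $\varphi$ runs over the morphisms from shifts of $\cE_S$ to $\cK_V$.
\end{enumerate}
The complexes $\cK_V$ and $\cE_S$ are Verdier self-dual up to a shift, and duality exchanges the stalk and the costalk at $x$. So we also have:
\begin{enumerate}
\item[(b)] no nonzero element of $\Phi^*(\cK_V)$ is killed by all the maps $\Phi^*(\psi)$, where $\psi$ runs over the morphisms from $\cK_V$ to shifts of $\cE_S$.
\end{enumerate}

Both properties pass to direct summands. If $\gamma_\cF\neq0$, they provide $\varphi:\cE_S[d]\to\cF$ and $\psi:\cF\to\cE_S[d']$ such that $\Phi^*(\psi)\,\gamma_\cF\,\Phi^!(\varphi)\ne0$. By naturality of $\gamma$, the morphism $\psi\varphi$ is nonzero on the one-dimensional stalk at $x$. Thus $d=d'$, and $\psi\varphi$ is not nilpotent. The endomorphism algebra of $\cE_S$ is local and finite-dimensional, so $\psi\varphi$ is invertible. Hence $\cE_S[d]$ is a summand of $\cF$, which proves the claim.

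Now let $\cF$ be any indecomposable summand of $\cK_V$. Among the strata on which $\cF$ is nonzero, choose $S$ of maximal dimension. Near a general point $x$ of $S$, the complex $\cF$ is supported on $S$. Then $\gamma_\cF$ is an isomorphism between nonzero spaces, and $\cF$ is a shift of $\cE_S$ by the claim.

Finally, for a given $S$, the claim shows that the rank of $\gamma_{\cK_V}$ is the number of summands which are shifts of $\cE_S$.
\end{proof}

\begin{example}
Take $\g=\mathfrak{sl}_2$ and $q=1$, with $V$ and $W$ concentrated in one degree, of dimensions $1$ and $n\ge2$. Then $\fM^\bullet(V,W)=T^*\mathbb P^{n-1}$, and the intersection form is the multiplication by $\pm n$ times the class of a point. Let $S$ be the minimal nilpotent orbit of $\mathfrak{sl}_n$. The stalk of $\cE_S$ at $0$ has dimension $n-1$ if $n\ne0$ in $k$, and dimension $n$ otherwise.
\end{example}

\subsection{Repetitive algebras}\label{sect3.3}
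Assume in this subsection that $q$ is not a root of unity. Let $Q$ be an orientation of the Dynkin diagram, and let $\widehat A$ be the repetitive algebra of $A=\bC Q$. Leclerc and Plamondon attach to every dimension vector $\bd$ of $\widehat A$ a graded space $W^\bd$ and a $G_\bd$-equivariant isomorphism
\[
\fM_0^\bullet(W^\bd)\cong\rep_\bd(\widehat A),
\]
under which the non-empty sets $\fM_0^{\bullet\,\mathrm{reg}}(V,W^\bd)$ are the $G_\bd$-orbits \cite[Corollary 3.8, Theorem 3.14]{LP}. Let $\cO_N$ be the orbit of a module $N$, and let $m_N$ be its monomial. Distinct orbits of $\rep_\bd(\widehat A)$ have distinct monomials. Moreover, every dominant monomial in the variables $Y_{i,q^n}$, with $n$ of the parity prescribed at $i$ by a height function, is of the form $m_N$ \cite[Proposition 4.2]{LP}.

The stabilizer of $N$ is an extension of a product of general linear groups by a unipotent group. It is connected, and its classifying space has no odd cohomology over any field. So the theory of \cite[\S2]{JMW} applies in every characteristic: up to a shift, there is at most one indecomposable $G_\bd$-equivariant parity complex with support $\overline{\cO_N}$.

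\begin{proposition}\label{prop:parity}
This parity sheaf exists. Up to a shift, its underlying complex is $\cE_{\cO_N}$.
\end{proposition}

\begin{proof}
The complexes $\cK_V$ are equivariant and self-dual up to an even shift, and their stalks are even by Theorem~\ref{thm:nak}. So they are parity complexes. For an orbit $S$, the indecomposable equivariant summand $\cE'_S$ of $\cK_{V_S}$ which is nonzero on $S$ is therefore the parity sheaf of $S$.

The correspondences $\fP$ and the bundles $\cQ_a$ are equivariant, so the proof of Theorem~\ref{thm:decomp} holds in the equivariant derived category. Thus $\cK_V$ is also a sum of shifts of the $\cE'_S$, with the same graded multiplicities, namely the graded ranks of $\gamma_{\cK_V}$. Take $V=V_S$. Induction on $\dim V_S$ and the Krull--Schmidt property show that $\cE_S$ is the underlying complex of $\cE'_S$.
\end{proof}

\section{Composition multiplicities over an arbitrary field}\label{sect4}

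\subsection{Standard modules}
Let $\cA=\bZ[v,v^{-1}]$. As in \cite{CP} and \cite[\S1.2]{N1}, let $U_\cA$ be the $\cA$-subalgebra of $U_v(L\g)$ generated by the divided powers $e_{i,r}^{(n)}$ and $f_{i,r}^{(n)}$ of the Drinfeld generators, the elements $v^h$, and the coefficients of the series
\[
p_i^\pm(z)=\exp\Big(-\sum_{s\ge1}\frac{h_{i,\pm s}}{[s]_v}\,z^{\mp s}\Big).
\]
Put $U=U_\cA\otimes_\cA k$, where $v\mapsto q$. Our modules are finite-dimensional and graded by the weight lattice.

For a module $M$ and a monomial $m=\prod Y_{i,a}^{u_{i,a}}$, let $M_m$ be the generalized eigenspace on which the $p_i^\pm(z)$ have eigenvalues $\prod_a(1-(a/z)^{\pm1})^{u_{i,a}}$. These eigenvalues determine $m$, whatever $k$ and $q$. The \emph{$q$-character} of $M$ is $\chi_q(M)=\sum_m(\dim M_m)\,m$.

We use the following integral results of Nakajima. The spectral parameter $z$ is normalized as in (ii), by rescaling it by a fixed power of $v$.

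\begin{theorem}[{\cite[\S7, \S12]{N1}}]\label{thm:action}
\begin{enumerate}
\item[(i)] The groups $K^\bG(\fL(\bw))$ and $K^\bG(\fM(\bw))$ are free modules of finite rank over $R(\bG)$, dual to each other. Their formation commutes with restriction to closed subgroups of a maximal torus.
\item[(ii)] The algebra $U_\cA$ acts $R(\bG)$-linearly on both groups, compatibly with the direct image. The components indexed by $\bv$ are the weight spaces of weight $\bw-\bv$. The series $p_i^+(z)$ and $p_i^-(z)$ act by multiplication by $\bigwedge_{-1/z}$ of the class of the complex \eqref{eq:complex} and by $\bigwedge_{-z}$ of its dual, the middle term being counted positively.
\item[(iii)] Up to units of $\cA$, the elements $e_{i,r}^{(n)}$ and $f_{i,r}^{(n)}$ act by convolution, in opposite directions, with line bundles $(\det\cQ)^r\otimes D^\pm$ on the ungraded Hecke correspondence with $\rk\cQ=n$. Here $D^\pm$ is a product of powers of determinants of tautological bundles, independent of $r$.
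\item[(iv)] The module $K^\bG(\fL(\bw))$ is generated by $K^\bG(\fL(0,\bw))=R(\bG)$ under the $f_{i,r}^{(n)}$.
\end{enumerate}
\end{theorem}

Let $m=m_W$ be a dominant monomial. The inclusion $\Gamma\subset k^\times$ gives a homomorphism $R(\bG)\to R(T)=\bZ[\Gamma]\to k$. The \emph{standard module} is
\[
M(m)=K^\bG(\fL(\bw))\otimes_{R(\bG)}k .
\]
It is generated by its one-dimensional space of highest weight. So it has a unique simple quotient, which we denote by $L(m)$.

\subsection{Simple modules}

\begin{proposition}\label{prop:characters}
For every field $k$ and every $q\in k^\times$, we have
\begin{align*}
\chi_q(M(m_W))&=\sum_V\dim H_*(\fL^\bullet(V,W),k)\ m(V,W),\\
\chi_q(L(m_W))&=\sum_Vr(V,W)\ m(V,W).
\end{align*}
\end{proposition}

\begin{proof}
Put $M=M(m_W)$ and $M^\vee=K^\bG(\fM(\bw))\otimes_{R(\bG)}k$. Let $j:M\to M^\vee$ be the direct image. It is $U$-linear, and bijective on the highest weight spaces.

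We first show that the image of $j$ is $L(m_W)$. Let $\xi\in M^\vee$ have weight $\bw-\bv$ with $\bv\ne0$, and suppose that $\xi$ is killed by all the $e_{i,r}^{(n)}$. The line bundles $D^+$ and $D^-$ differ by a power of $\det\cQ$ and by a line bundle pulled back by $p'$. So Theorem~\ref{thm:action}(iii) and the projection formula show that $\xi$ is orthogonal to $f_{i,r}^{(n)}M$ for all $i$, $r$, $n$. By parts (iv) and (i) of that theorem, $\xi=0$. Hence every nonzero submodule of $M^\vee$ contains the highest weight vector. The image of $j$ is generated by this vector, so it is simple.

For every $a\in\Gamma$ with $a\neq1$, the element $1-a$ is invertible in $k$. Thomason's localization theorem \cite{T} and Theorem~\ref{thm:action}(i) then show that the direct images from the $T$-fixed loci are isomorphisms
\[
\bigoplus_VK(\fL^\bullet(V,W))_k\xrightarrow{\ \sim\ }M,\qquad
\bigoplus_VK(\fM^\bullet(V,W))_k\xrightarrow{\ \sim\ }M^\vee .
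\]
They identify $j$ with the sum of the $K$-theoretic intersection forms.

The class of a vector bundle differs from its rank by a nilpotent element. So, by Theorem~\ref{thm:action}(ii), the summands indexed by $V$ lie in the generalized eigenspace of $m(V,W)$. The first formula now follows from \eqref{eq:samedim}, and the second from Theorem~\ref{thm:compare}.
\end{proof}

\subsection{Composition multiplicities}
We come to the main result.

\begin{theorem}\label{thm:main}
Let $k$ be any field and let $q\in k^\times$. Let $x$ be a point of a stratum $S'$ of $\fM_0^\bullet(W)$. Then
\begin{equation}\label{eq:KL}
\chi_q(M(m_{S'}))=\sum_S\dim H^*(\cE_S)_x\ \chi_q(L(m_S)),
\end{equation}
where $S$ runs over the strata of $\fM_0^\bullet(W)$. The composition factors of $M(m_{S'})$ are among the $L(m_S)$, and their multiplicities are given by \eqref{eq:main}.
\end{theorem}

\begin{proof}
Take stalks at $x$ in Theorem~\ref{thm:decomp}. By proper base change and Theorem~\ref{thm:nak}(i), we get for every $V$
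\[
\dim H_*(\fL^\bullet(V-V_{S'},W_{S'}),k)=\sum_S\dim H^*(\cE_S)_x\ r(V-V_S,W_S).
\]
Multiply this by $m(V,W)$, which equals $m(V-V_S,W_S)$ for every stratum $S$, and sum over $V$. By Proposition~\ref{prop:characters}, the result is \eqref{eq:KL}.

For the last assertion we use the triangular decomposition $U=U^-U^0U^+$ (see \cite[Proposition 6.1]{CP} and \cite[\S1]{N2}). It implies that a composition factor of a standard module has a one-dimensional highest weight space, and is determined up to isomorphism by the monomial of this space. The $q$-characters of such simple modules are linearly independent. So the coefficients in \eqref{eq:KL} are the Jordan--H\"older multiplicities.
\end{proof}

Every standard module is covered by the theorem, by taking $x=0$. The complex $\cE_S$ is supported on $\overline S$ and has one-dimensional stalks on $S$. Hence the system \eqref{eq:KL} is unitriangular, and it determines all the $\chi_q(L(m))$.

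Combining Theorem~\ref{thm:main} with \S\ref{sect3.3}, we obtain the modular form of the multiplicity formula of \cite[\S4.4]{LP}.

\begin{corollary}\label{cor:orbits}
Let $q\in k^\times$ not be a root of unity. Let $N'$ be an $\widehat A$-module of dimension vector $\bd$. The composition factors of $M(m_{N'})$ are among the $L(m_N)$, where $N\in\rep_\bd(\widehat A)$ contains $N'$ in the closure of its orbit, and
\[
[M(m_{N'}):L(m_N)]=\sum_{s\in\bZ}\dim H^s(\cE(\cO_N))_{N'} .
\]
Here $\cE(\cO_N)$ is the parity sheaf of $\cO_N$ with coefficients in $k$.
\end{corollary}

\subsection{Dependence on the field}
The matrices $\Theta(V,W)$ involve $k$ and $q$ only through the abstract group $\Gamma$ and its distinguished element $q$. Fix an embedding of $\Gamma$ in $\bC^*$, and let $L_\bC(m)$ be the corresponding simple module of the complex quantum loop algebra. The second formula of Proposition~\ref{prop:characters} gives the following.

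\begin{corollary}
The $q$-character of $L(m_W)$ depends only on the characteristic of $k$, on the pair $(\Gamma,q)$ and on $W$. Its coefficients are at most those of $L_\bC(m_W)$. They are all equal if and only if each of the matrices $\Theta(V,W)$ has the same rank over $k$ as over $\mathbb Q$. For given $(\Gamma,q)$ and $W$, this fails in only finitely many characteristics.
\end{corollary}

In particular, two roots of unity of the same order in a field of characteristic $\ell$ give the same characters for the monomials in the $Y_{i,q^n}$, even if they are not conjugate over $\mathbb F_\ell$. For Hecke algebras of type $\mathbb A$, the analogous fact is proved in \cite{BK}.

\begin{remark}
The characteristic matters even when $q$ is not a root of unity. By Corollary~\ref{cor:orbits}, the modules $L(m_N)$ with $N\in\rep_\bd(\widehat A)$ all have their complex characters if and only if, at every point, the stalk of each parity sheaf has the same total dimension as that of the rational intersection cohomology complex. The orbit closures of $Q$ are among those of $\widehat A$. Williamson \cite{W} has shown that parity sheaves and intersection cohomology complexes already differ for a quiver of type $\mathbb A_5$, in characteristic $2$.
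\end{remark}

We end with the case $q=1$, with $W$ concentrated in the degree $a=1$. Our varieties are then the ordinary quiver varieties. They are connected \cite{CB}, so the strata $S_\nu$ are labelled by their dominant weights $\nu=\bw-\bv$. Let $G$ be the split simply connected group over $k$ of the same type as $\g$. Let $\Delta(\nu)$ be its Weyl modules and $L_G(\nu)$ its simple modules.

\begin{corollary}
For every point $x$ of the affine quiver variety $\fM_0(\bw)$, we have
\[
\dim H^*(\cE_{S_\lambda})_x=\sum_\nu\,[\Delta(\nu):L_G(\lambda)]\ \dim H^*\big(IC(\overline{S_\nu},\mathbb Q)\big)_x .
\]
\end{corollary}

\begin{proof}
At $v=1$, evaluation at $1$ makes the Weyl module over $\bZ$ into a $U_\cA$-module. Hence $L_G(\lambda)$ is a simple $U$-module, with highest monomial $\prod_iY_{i,1}^{\lambda_i}=m_{S_\lambda}$. It is therefore isomorphic to $L(m_{S_\lambda})$.

Now write \eqref{eq:KL} over $k$ and over $\mathbb Q$. The left-hand sides are equal, and over $\mathbb Q$ the simple characters are those of the $\Delta(\nu)$. Comparing the coefficients of the character of $L_G(\lambda)$ gives the formula.
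\end{proof}

\end{document}
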